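\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbD}{\mathbb D}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ovl}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}[section]
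\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{Cohomology of o-minimal curves and Birkhoff factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dembner proved that in a branching o-minimal structure containing $\bbR_{\an}$, a proper open subset of a compact Riemann surface has no higher coherent cohomology and no nontrivial vector bundles, provided it has no punctures. For an arbitrary o-minimal structure containing $\bbR_{\an}$, we determine exactly which definable curves have no higher coherent cohomology. The condition on the structure is a definable form of Birkhoff factorization. We verify it for the structures generated by multisummable series, by generalized multisummable series, and by quasianalytic Denjoy--Carleman classes, so branching is not necessary. We also show that polynomial boundedness is necessary but not sufficient.
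\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an o-minimal structure $S$ on the real field. In the theory of $S$-definable analytic spaces and coherent sheaves of Bakker, Brunebarbe and Tsimerman \cite{BBT}, only definable holomorphic functions and finite definable covers are allowed. On an ordinary noncompact Riemann surface, coherent sheaves have no higher cohomology and vector bundles are trivial. The definable versions of both statements can fail, and whether they do depends on the structure as well as on the curve.

Dembner \cite[Theorem~A]{Dem} proved both statements for proper open subsets of irreducible compact curves, when the normalization has no punctures. He assumed that $S$ contains $\bbR_{\an}$ and is \emph{branching}, meaning that every definable germ at $0^+$ extends to a definable holomorphic function on a slit disk. This excludes every structure that defines a function with a divergent Taylor series. He gave a counterexample in $\bbR_{\an,\exp}$, and remarked that vanishing should not be expected without the branching hypothesis.

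We find a necessary and sufficient condition, and show that it holds well beyond the branching case. Informally, $S$ is \emph{factorizing} if the Riemann--Hilbert problem
\[ G_+=G\,G_- \]
can be solved definably near the endpoint of a definable arc. Here $G$ is a given invertible matrix of definable holomorphic functions near the arc, and $G_+$, $G_-$ must be holomorphic and invertible on the two parts into which the arc cuts a half-disk. The precise statement is Definition~\ref{def:factorizing}.

\begin{mainthm}\label{thm:A}
Let $S$ be an o-minimal structure containing $\bbR_{\an}$. Let $X$ be any definable complex curve, possibly singular, reducible or nonreduced, and let $\tilde X$ be its normalization. The following are equivalent:
\begin{enumerate}
\item Every definable coherent sheaf on $X$ has vanishing higher cohomology.
\item Every definable vector bundle on $\tilde X$ is definably trivial.
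\item The structure $S$ is factorizing, and each component of $\tilde X$ is definably isomorphic to a proper open subset, without punctures, of a compact Riemann surface.
\end{enumerate}
When these conditions hold, every definable vector bundle on $X$ is definably trivial.
\end{mainthm}

In particular, vanishing on a single curve implies vanishing on all the curves in (3). Branching structures are factorizing for a simple reason: one can take $G_-=I$. The next theorem gives structures in which both factors are needed.

\begin{mainthm}\label{thm:B}
The following structures are factorizing:
\begin{enumerate}
\item the structure $\bbR_{\mcG}$ of multisummable series \cite{DS};
\item the structure $\bbR_{\mcG^*}$ of generalized multisummable series \cite{RSSp};
\item each of the quasianalytic Denjoy--Carleman structures $\bbR_{\mcC(M)}$ of \cite{RSW}.
\end{enumerate}
None of them is branching, except for $\bbR_{\mcC(M)}$ when $\mcC(M)$ is the analytic class.
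\end{mainthm}

\begin{corollary}
Let $S$ be one of these structures, let $Y$ be an irreducible compact complex curve, and let $X\subsetneq Y$ be a definable open subset whose normalization has no punctures. Then definable coherent sheaves on $X$ have no higher cohomology, and definable vector bundles on $X$ are definably trivial.
\end{corollary}

All these examples are polynomially bounded, so it is natural to ask whether polynomial boundedness is the true criterion. It is necessary, but it is not sufficient. Let $\bbR_{\an,E}$ be the expansion of $\bbR_{\an}$ by Euler's function
\[ E(x)=\int_0^\infty \frac{e^{-s/x}}{1+s}\,ds,\qquad 0<x\le 1. \]
This structure is a reduct of $\bbR_{\mcG}$, so it is o-minimal and polynomially bounded.

\begin{mainthm}\label{thm:C}
Let $S$ be an o-minimal structure containing $\bbR_{\an}$. Suppose either that $S$ is not polynomially bounded, or that $S=\bbR_{\an,E}$. Then $H^1(X,\mcO)\neq0$ for every noncompact definable Riemann surface $X$.
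\end{mainthm}

Thus along the chain
\[ \bbR_{\an}\subset\bbR_{\an,E}\subset\bbR_{\mcG}\subset\bbR_{\mcG,\exp}, \]
the vanishing theorem holds for the first and third structures and fails for the second and fourth.

\begin{remark}
We leave two questions open. We do not treat structures that fail to contain $\bbR_{\an}$. We also do not know whether the single condition $H^1(\bbD,\mcO)=0$, for the unit disk $\bbD$, forces $S$ to be factorizing.
\end{remark}

\subsection{Previous work}

The closest work is \cite{Dem}. We take from it the plan of trivializing a bundle near the boundary, extending it past the boundary, and then applying the analytic theory. The extension step there uses the piecewise analyticity of definable functions, which can fail in $\bbR_{\mcC(M)}$. We replace it by a gluing argument. Dembner showed that $\bbR_{\an}$, $\bbR_{\an}^K$ and $\bbR_{\an^*}$ are branching, and Mirabi \cite{Mir} added $\bbR_{\mathcal Q}$ to this list. We know of no earlier vanishing theorem of this kind in a structure that is not branching. Nontrivial line bundles on the disk in $\bbR_{\an,\exp}$ are constructed in \cite[Section~5.2]{Dem}, which also announces related counterexamples of Brosnan and Melrod.

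The analytic tools behind Theorem~\ref{thm:B} are classical. Factoring a matrix by solving a $\dbar$-equation is a standard technique for Riemann--Hilbert problems. We combine it with Dyn'kin's pseudoanalytic extension \cite{Dyn} and with Tougeron's description of multisummable functions \cite{Tou}. Our proof that a multisummable function is definable on a sector follows Padgett and Speissegger \cite{PS}. The counterexample $\bbR_{\an,E}$ rests on the description of its germs by Rolin, Sanz and Sch\"afke \cite{RSSc}.

\subsection{Outline}

Section~\ref{sec:geometry} contains results on embedding curves and extending bundles. In Section~\ref{sec:vanishing} we define factorizing structures and prove Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:examples}, and Theorem~\ref{thm:C} in Section~\ref{sec:failure}.

\subsection*{Conventions}

Throughout, $S$ is o-minimal and contains $\bbR_{\an}$. Spaces, open sets, maps, sheaves and cohomology are definable unless we call them analytic. The exception is Section~\ref{sec:examples}, where definability is always stated explicitly. A \emph{curve} is a nonempty Hausdorff definable analytic space of pure dimension one. Riemann surfaces are connected, and vector bundles have constant rank. A \emph{puncture} of an open subset $X$ of a compact Riemann surface $Y$ is an isolated point of $Y\setminus X$. A sheaf is \emph{acyclic} if its higher cohomology vanishes.

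\section{Some definable geometry of curves}\label{sec:geometry}

\subsection{Background}

We use cell decomposition, curve selection, triangulation and trivialization as in \cite{vdD}. We also quote the following facts, none of which requires $S$ to be branching.

\begin{proposition}\label{prop:quoted}
\leavevmode
\begin{enumerate}
\item A holomorphic function on a sector with vertex $0$ has a limit in $\bbP^1$ at $0$ \textup{(\cite[Theorem~2.57]{PeS}, \cite[Proposition~3.1]{Dem})}.
\item A continuous logarithm of a nonvanishing definable function on a connected set has bounded imaginary part \cite[Lemma~5.3]{Dem}.
\item On a punctured disk of any radius, the line bundle with constant monodromy $2$ has no nonzero section \cite[Proposition~5.4]{Dem}.
\item On a Riemann surface, every coherent sheaf has a subsheaf with finite support whose quotient is a vector bundle \cite[Proposition~4.9]{Dem}.
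\item If $X$ is a proper open subset of a compact Riemann surface, then $H^i(X,\mcO)=0$ for $i\ge2$ \cite[Corollary~4.3]{Dem}.
\item Let $X$ be a curve. If all coherent sheaves on $X^{\red}$ are acyclic and all vector bundles on $X^{\red}$ are trivial, then the same is true on $X$ \cite[Proposition~4.8]{Dem}.
\item Pushforward along a finite morphism preserves coherence and cohomology \textup{(\cite[Section~2]{BBT}, \cite[Lemma~4.10]{Dem})}.
\end{enumerate}
\end{proposition}

We identify $H^1(X,\mcO)$ with the group of $\mcO$-torsors. The next lemma is the overconvergence principle of \cite[Section~4.1]{Dem}.

\begin{lemma}\label{lem:overconvergence}
Let $Y$ be a compact Riemann surface, and let $U,U'$ be open sets with $\ovl U\subset U'\neq Y$. Every vector bundle or $\mcO$-torsor on $U'$ is trivial on $U$. Moreover, finite jets at finitely many points of $U$ can be interpolated by a bounded holomorphic function on $U$.
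\end{lemma}

\begin{proof}
The components of $U'$ are noncompact, so an analytic trivialization, or an analytic interpolating function, exists on $U'$ \cite[\S\S26, 30]{For}. Near a point of $\ovl U$, and relative to a definable local trivialization, it is given by convergent power series. It is therefore definable on a small neighborhood of that point. Finitely many such neighborhoods cover $\ovl U$.
\end{proof}

\subsection{Embeddings}

Call an open subset $X$ of a compact Riemann surface $Y$ \emph{well embedded} if every point of $Y\setminus X$ is either a puncture or lies in the closure of $Y\setminus\ovl X$. The complement of a slit, for example, is not well embedded.

\begin{lemma}\label{lem:embedding}
Let $X$ be a Riemann surface with a nonconstant meromorphic function. Then $X$ is isomorphic to a well-embedded open subset of a compact Riemann surface $Y$. If $X$ has an open embedding without punctures into some compact Riemann surface $Y_1$, then it has no punctures in $Y$.
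\end{lemma}

\begin{proof}
Let $h\colon X\to\bbP^1$ be nonconstant. Its fibers and its critical set are discrete and definable, hence finite. Triangulate $\bbP^1$ so that the critical values are vertices and $h$ is trivial over each open simplex. The preimage of an open simplex is then a finite disjoint union of \emph{sheets}, each mapped homeomorphically onto it.

Let $e$ be an edge with adjacent triangles $T,T'$. Since $h$ is a local homeomorphism over $e$, each sheet over $e$ is adjacent to exactly one sheet over $T$ and one over $T'$. Since $X$ is Hausdorff, a sheet over $T$ or $T'$ is adjacent to at most one sheet over $e$. So the sheets over $e$ define a partial matching between the sheets over $T$ and those over $T'$.

Let $d$ be the largest number of sheets over a triangle. Add new copies of each triangle until it has $2d$ sheets. Every triangle now has at least $d$ new sheets. We can therefore complete each partial matching to a bijection in which every previously unmatched old sheet is matched with a new one. Gluing along the edges by these bijections gives a finite covering of the complement of the vertices. Complete it to a branched covering $\pi\colon Y\to\bbP^1$, possibly disconnected.

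The part of $X$ not lying over vertices is an open subset of $Y$. By the removable singularity theorem, this inclusion extends to a holomorphic map $X\to Y$ over $\bbP^1$. The extension is open and is injective outside a finite set, so it is injective. On each sheet it is the composite of $h$ with a continuous section of $\pi$ over a simplex, so it is definable. Replace $Y$ by the component containing $X$.

The new open triangles are disjoint from $\ovl X$. A point of $Y\setminus X$ that does not lie over a vertex is in the closure of a new triangle. Every non-isolated point of $Y\setminus X$ is a limit of such points. Hence $X$ is well embedded.

Finally, suppose that $y\in Y$ is a puncture. The embedding $X\to Y_1$ extends holomorphically over $y$, as one sees by applying Picard's theorem to its composite with a finite map $Y_1\to\bbP^1$. The image $y_1$ of $y$ is not in $X$, since $Y$ is Hausdorff. By the open mapping theorem, $y_1$ is a puncture of $X$ in $Y_1$.
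\end{proof}

\subsection{Extending bundles}

\begin{lemma}\label{lem:extension}
Let $X$ be an open subset of a compact Riemann surface $Y$. Every vector bundle $\mcE$ on $X$ extends to $Y\setminus V$, for some finite set $V\subset Y\setminus X$.
\end{lemma}

\begin{proof}
Triangulate $Y$ compatibly with $X$ and with a cover trivializing $\mcE$. Let $Z$ be the union of all open triangles and of those open edges that are not in $X$. This set is open, and $Z\cap X$ is a disjoint union of open triangles. Hence $\mcE$ has a frame on $Z\cap X$. Use this frame to glue $\mcE$ to the trivial bundle on $Z$. The complement of $X\cup Z$ consists of vertices.
\end{proof}

\begin{lemma}\label{lem:transplant}
Let $q$ be a point of a compact Riemann surface $Y$. A vector bundle or $\mcO$-torsor on a punctured neighborhood of $q$ agrees, on a smaller punctured neighborhood, with one defined on $Y\setminus\{q\}$.
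\end{lemma}

\begin{proof}
Choose a coordinate at $q$ in which the object is defined on $0<|z|<3$. By Lemma~\ref{lem:overconvergence} it is trivial on $1<|z|<2$. Along this annulus, glue its restriction to $0<|z|<2$ to the trivial object on $Y\setminus\{|z|\le1\}$.
\end{proof}

\section{Cohomology vanishing}\label{sec:vanishing}

\subsection{Factorizing structures}

Write $\bbH_r=\{z:\Re z>0,\ |z|<r\}$. By an \emph{arc} we mean a set
\[ \Gamma=\{x+ig(x):0<x<\varepsilon\}, \]
where $g$ is real, definable and continuous, and $g(x)=o(x)$ as $x\to0$. For $r<\varepsilon$, its two \emph{sides} are
\[ \bbH_r^\pm=\{x+iy\in\bbH_r:\pm(y-g(x))\ge0\}. \]

\begin{definition}\label{def:factorizing}
The structure $S$ is \emph{factorizing} if the following holds for every arc $\Gamma$, every $n\geq1$, and every definable holomorphic map $G\colon N\to\GL_n(\bbC)$ on an open neighborhood $N$ of $\Gamma$. There exist $r>0$ and definable holomorphic $\GL_n(\bbC)$-valued maps $G_\pm$, defined on open neighborhoods of $\bbH_r^\pm$, such that
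\[ G_+=G\,G_-\quad\text{on }\Gamma\cap\bbH_r. \]
The structure is \emph{splitting} if the same holds with $\GL_n(\bbC)$ replaced by the additive group $\bbC$. In that case we write the equation as $f_+=f+f_-$.
\end{definition}

By the identity theorem, these equations then hold on a neighborhood of $\Gamma\cap\bbH_r$. Note that $0\notin\Gamma$, so $N$ may be a very thin cusp.

If $S$ is branching, then $G$ extends to some $\bbH_r$ by \cite[Proposition~3.13]{Dem}. The determinant of the extension has finitely many zeros, so for small $r$ we can take $G_+=G$ and $G_-=I$. Thus Theorem~\ref{thm:A} contains \cite[Theorem~A]{Dem}.

\begin{proposition}\label{prop:necessity}
Let $X$ be a nonempty proper open subset of a compact Riemann surface $Y$. If every vector bundle on $X$ is trivial, then $S$ is factorizing. If $H^1(X,\mcO)=0$, then $S$ is splitting.
\end{proposition}

\begin{proof}
In a chart around a boundary point of $X$, take the largest disk in $X$ centered at a nearby point of $X$. Its boundary contains a point $q\notin X$. After a M\"obius transformation, we have a coordinate centered at $q$ in which $X$ contains some $\bbH_r$.

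Let $\Gamma$, $N$ and $G$ be given. Shrinking, assume that $N$ is a band $|y-g(x)|<\delta(x)$, and let $N^+$, $N^-$ be its parts strictly above and strictly below $\Gamma$. Cover a small punctured disk $D^*$ by $N\cap D^*$ and $U=D^*\setminus\Gamma$. Define a bundle on $D^*$ by the transition function equal to $G$ on $N^+$ and to $I$ on $N^-$. By Lemma~\ref{lem:transplant}, it agrees near $q$ with a bundle on $Y\setminus\{q\}$, and that bundle is trivial on $X$.

For small $r$ we therefore have invertible holomorphic matrices $F_U$ on $U\cap\bbH_r$ and $F_N$ on $N\cap\bbH_r$, with $F_U=GF_N$ on $N^+$ and $F_U=F_N$ on $N^-$. Let $G_+$ equal $F_U$ above $\Gamma$ and $GF_N$ on $N$. Let $G_-$ equal $F_U$ below $\Gamma$ and $F_N$ on $N$. Then $G_+=GG_-$. The same proof, with torsors in place of bundles, gives the second statement.
\end{proof}

\subsection{Triviality of vector bundles}

\begin{lemma}\label{lem:slit}
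Suppose that $S$ is factorizing. Let $\mcE$ be a vector bundle on a punctured disk, and let $C=\{\rho e^{i\theta_0(\rho)}:0<\rho<\varepsilon\}$, where $\theta_0$ is definable, continuous and bounded. Then $\mcE$ is trivial on $\{0<|z|<r\}\setminus C$ for some $r>0$.
\end{lemma}

\begin{proof}
We use polar coordinates $(\rho,\theta)$ and shrink the range of $\rho$ freely. Take a cell decomposition of the region $\theta_0<\theta<\theta_0+2\pi$ compatible with a cover trivializing $\mcE$. It is given by continuous functions
\[ \theta_0<\theta_1<\dots<\theta_l<\theta_{l+1}=\theta_0+2\pi \]
of $\rho$, and we may assume $l\ge1$. For $1\le j\le l$, the graph of $\theta_j$ lies in some member of the cover. That member is open, so it meets, and hence contains, both adjacent bands. Thus $\mcE$ is trivial on $\{\theta_{j-1}<\theta<\theta_{j+1}\}$.

We show by induction on $j\le l$ that $\mcE$ is trivial on $\{\theta_0<\theta<\theta_{j+1}\}$. Suppose that $j<l$ and that $e_-$ is a frame on this set. Let $e_+$ be a frame on $\{\theta_j<\theta<\theta_{j+2}\}$, and write $e_-=e_+G$ on the overlap. Let $\Gamma$ be the curve $\theta=(\theta_j+\theta_{j+1})/2$.

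Use the coordinate $w=cz^{1/8}$ on the slit disk, where $|c|=1$ is chosen to make $\Gamma$ tangent to the positive real axis. Near $w=0$, the curve $\Gamma$ is an arc and the slit disk lies in the right half-plane. Choose a factorization $G_+=GG_-$. The frame $e_-G_-$ below $\Gamma$ and the frame $e_+G_+$ above $\Gamma$ agree near $\Gamma$. They glue to a frame on $\{\theta_0<\theta<\theta_{j+2}\}$.
\end{proof}

\begin{proposition}\label{prop:trivial}
Suppose that $S$ is factorizing, and let $X\subsetneq Y$ be well embedded and without punctures. Then every vector bundle $\mcE$ on $X$ is trivial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extension}, $\mcE$ extends to a bundle $\mcE'$ on $Y\setminus V$, with $V\subset Y\setminus X$ finite. We may assume that $V$ is nonempty. Each $v\in V$ lies in the closure of $Y\setminus\ovl X$, so there is a curve germ $C_v\subset Y\setminus(\ovl X\cup\{v\})$ tending to $v$. In a coordinate $z_v$ centered at $v$, we can parametrize $C_v$ by $|z_v|$.

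Choose $r>0$ so small that the disks $D_v=\{|z_v|<r\}$ have disjoint closures, that each $C_v$ reaches beyond $\ovl{D_v}$, and that $\mcE'$ has a frame $e_v$ on $D_v\setminus(C_v\cup\{v\})$. The last condition can be met by Lemma~\ref{lem:slit}. Put
\[ B_v=C_v\cap\{r/2\le|z_v|\le r\},\qquad Y_0=Y\setminus\bigcup_vB_v. \]
The sets $B_v$ are compact and disjoint from $\ovl X$, so $Y_0$ is a proper open subset of $Y$ containing $\ovl X$. It is covered by the sets $D_v\setminus B_v$ and by
\[ Y_1=Y_0\setminus\bigcup_v\{|z_v|\le r/2\}. \]
The overlap of $Y_1$ with $D_v\setminus B_v$ is $\{r/2<|z_v|<r\}\setminus C_v$, where $e_v$ is defined. Use the frames $e_v$ to glue $\mcE'|_{Y_1}$ to trivial bundles on the sets $D_v\setminus B_v$. This gives a bundle $\mcE''$ on $Y_0$. Since $e_v$ is defined on all of $X\cap D_v$, we have $\mcE''|_X\cong\mcE$. Now apply Lemma~\ref{lem:overconvergence}.
\end{proof}

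\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[The smooth case]
We may assume that $X$ is connected. We begin with an observation. If $X\subset Y$ has a puncture, then some line bundle on $X$ has no nonzero section. Indeed, by Lemma~\ref{lem:transplant} there is a line bundle on $X$ which agrees near the puncture with that of Proposition~\ref{prop:quoted}(3).

$(1)\Rightarrow(2)$. By (1), a section of a vector bundle can be prescribed at finitely many points. In particular $X$ has a nonconstant holomorphic function, so it is noncompact. By Lemma~\ref{lem:embedding} we may take $X\subsetneq Y$ well embedded. The observation shows that $X$ has no punctures, and hence $\ovl X\neq Y$.

Let $\mcE$ have rank $n\ge1$, and choose a nonzero section. Its zero divisor $D$ is finite, and it gives an embedding $\mcO(D)\to\mcE$ with torsion-free quotient. The quotient is a vector bundle by Proposition~\ref{prop:quoted}(4), and it is trivial by induction on $n$. The bundle $\mcO(D)$ extends to $Y$, so it is trivial on $X$ by Lemma~\ref{lem:overconvergence}. The extension splits because $H^1(X,\mcO)=0$.

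$(2)\Rightarrow(3)$. For $p\in X$, a generator of $\mcO(-p)$ is a nonconstant holomorphic function. By Lemma~\ref{lem:embedding}, $X$ is a proper open subset of a compact Riemann surface. It has no punctures by the observation, and $S$ is factorizing by Proposition~\ref{prop:necessity}.

$(3)\Rightarrow(1)$. A compact Riemann surface has nonconstant meromorphic functions. So by Lemma~\ref{lem:embedding} we may take $X\subsetneq Y$ well embedded and without punctures. In particular $\ovl X\ne Y$. By Proposition~\ref{prop:trivial}, all vector bundles on $X$ are trivial. Sheaves with finite support are acyclic, so by Proposition~\ref{prop:quoted}(4) and (5) it remains to prove $H^1(X,\mcO)=0$.

A class in this group is an extension $0\to\mcO\to\mcE\to\mcO\to0$. Since $\mcE\cong\mcO^2$, the surjection is given by functions $f,g$ with no common zero. We may assume that $f$ is not identically zero, so it has finitely many zeros. By Lemma~\ref{lem:overconvergence} there is a holomorphic $b$ such that $a=(1-bg)/f$ is holomorphic. Then $af+bg=1$, and the extension splits.
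\end{proof}

\begin{proof}[The general case]
The reduction is similar to the one in \cite[Section~4.3]{Dem}. The singular set $\Sigma$ of $X^{\red}$ is discrete and definable, hence finite. The analytic normalization is definable over a small neighborhood of each point of $\Sigma$, and it is an isomorphism onto $X^{\red}$ elsewhere. So $\nu\colon\tilde X\to X$ is a finite morphism of definable spaces.

If (1) holds for $X$, then it holds for $\tilde X$ by Proposition~\ref{prop:quoted}(7). In view of the smooth case, it remains to assume all three conditions for $\tilde X$, and to prove that coherent sheaves on $X$ are acyclic and vector bundles on $X$ are trivial. By Proposition~\ref{prop:quoted}(6) we may assume that $X$ is reduced. Let $\mcJ\subset\mcO_{\tilde X}$ be the ideal of the finite set $\nu^{-1}(\Sigma)$.

Let $\mcF$ be coherent, and let $\mcF'$ be the image of $\mcF\to\nu_*\nu^*\mcF$. The kernel and cokernel of this map are coherent and supported on $\Sigma$. Hence $\mcF$ and $\mcF'$ have the same higher cohomology, and $\mcF'$ contains $\nu_*(\mcJ^k\nu^*\mcF)$ for large $k$. This subsheaf is acyclic by Proposition~\ref{prop:quoted}(7), and the quotient has finite support. So $\mcF$ is acyclic.

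Now let $\mcE$ be a vector bundle on $X$. Choose a frame $e$ of $\mcE$ near $\Sigma$ and a global frame $\tilde e$ of $\nu^*\mcE$, and write $\tilde e=(\nu^*e)A$ near $\nu^{-1}(\Sigma)$. Choose $k\geq 1$ with $\nu_*\mcJ^k\subset\mcO_X$. Near each point of $\nu^{-1}(\Sigma)$, the matrix $A^{-1}$ has a holomorphic logarithm. Apply Lemma~\ref{lem:overconvergence} on each well-embedded component of $\tilde X$ to interpolate the jets of these logarithms. We obtain a bounded holomorphic matrix $B$ on $\tilde X$ with $Ae^B\equiv I$ modulo $\mcJ^k$. Since $B$ is bounded, $e^B$ is definable. Near $\Sigma$ the entries of $Ae^B$ lie in $\mcO_X$, so the frame $\tilde e\,e^B$ descends to a frame of $\mcE$.
\end{proof}

\section{Examples of factorizing structures}\label{sec:examples}

In this section we prove Theorem~\ref{thm:B}. The factors $G_\pm$ will be built from auxiliary functions that are not definable. For that reason, functions in this section are definable only when we say so.

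\subsection{A criterion}

For a bounded measurable function $u$ supported in $|z|\le R$, let
\[ \Lambda u(z)=\frac1\pi\int\frac{u(\zeta)}{z-\zeta}\,dA(\zeta) \]
be its Cauchy transform. It is continuous, it satisfies $\dbar\Lambda u=u$ in the sense of distributions, and $\|\Lambda u\|_\infty\le2R\|u\|_\infty$.

Let $D'_R=\{0<|z|<R,\ |\arg z|<\pi\}$. Let $\mcA$ be the set of germs at $0$ of continuous functions $f$ on some $D'_R$ such that $f$ has a finite limit at $0$ and $\dbar f$ is a bounded function. The Leibniz rule holds for such functions, by mollification, so $\mcA$ is a ring.

A \emph{power sum} is a finite sum $\sum c_jt^{\alpha_j}$, where $c_j\in\bbC$ and each $t^{\alpha_j}$ is a definable real power function. In polar coordinates one sees that a power sum extends to a definable holomorphic function on $|\arg t|<\pi$.

\begin{proposition}\label{prop:criterion}
Suppose that for every definable germ $f$ at $0^+$ and every $L$, there is a power sum $q$ with $f-q=O(t^L)$. Suppose also that some subring $\mcP\subset\mcA$ has the following properties.
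\begin{enumerate}
\item[(P1)] Given finitely many bounded definable germs $f_j$ at $0^+$, there is an integer $m\ge2$ such that each $f_j(t^m)$ is the restriction of an element of $\mcP$.
\item[(P2)] If $u$ is continuous on a disk about $0$, and $\dbar u$ is a finite sum $\sum b_j\,\dbar f_j$ with $f_j\in\mcP$ and $b_j$ bounded and measurable, then $u\in\mcP$.
\item[(P3)] For either sign, if $f\in\mcP$ is holomorphic on $\pm\Im z>0$, then $f$ is definable on $\{0<|z|<\delta,\ 0\le\pm\arg z\le\pi/2\}$ for some $\delta>0$.
\end{enumerate}
Then $S$ is factorizing.
\end{proposition}

\begin{proof}
Let $\Gamma$, $g$, $N$ and $G$ be as in Definition~\ref{def:factorizing}. All statements below are meant near $0$.

\emph{Step 1: straightening the arc.} The first hypothesis implies that $S$ is polynomially bounded. So $N$ contains a band $B=\{|y-g(x)|<x^L\}$ with $L\ge2$. Choose a real power sum $q$ with $q-g=o(x^L)$. Its exponents exceed $1$, since $g(x)=o(x)$. On the sector $|\arg t|<3\pi/4$, the definable function $\psi(t)=t+iq(t)$ therefore satisfies $\psi(t)/t\to1$ and $\psi'(t)\to1$.

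Any two points of the truncated sector are joined within it by a path whose length is at most a fixed multiple of their distance. It follows that $\psi$ is injective. By Rouch\'e's theorem on the disks $|t-z|<|z|/2$, its image contains some $\bbH_r$. The image $\Gamma'$ of the positive real axis is an analytic arc contained in $B$. The map $\psi^{-1}$ sends the part of $\bbH_r$ above $\Gamma'$ into the upper half-plane, and the part below into the lower half-plane.

\emph{Step 2: normalizing the matrix.} For real $t>0$ put $G_1(t)=G(\psi(t))$. The inverse of $G_1$ grows at most polynomially, so there is a matrix $P$ of power sums with $G_1^{-1}(G_1-P)\to0$. Then $P^{-1}G_1\to I$. The determinant of $P$ is a nonzero power sum, so $P$ is invertible on the sector. By (P1), there are $m\ge2$ and a matrix $\tilde G$ over $\mcP$ with
\[ \tilde G(w)=P(w^m)^{-1}G_1(w^m)\qquad(w>0). \]
The limit of $\tilde G$ at $0$ is $I$, so $\tilde G^{-1}$ exists and is bounded.

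\emph{Step 3: solving a $\dbar$-equation.} Let $A=-\tilde G^{-1}\dbar\tilde G$ on the upper half of the disk $|z|<R$, and let $A=0$ elsewhere. Take $R$ so small that $2R\|A\|_\infty<1/2$. Then $\Phi\mapsto I+\Lambda(A\Phi)$ is a contraction on continuous matrix functions on the closed disk. Its fixed point $\Phi$ satisfies $\|\Phi-I\|_\infty<1$ and $\dbar\Phi=A\Phi$.

Thus $\Phi$ is invertible, and it is holomorphic on the lower half-disk. On the upper half-disk we have
\[ \dbar(\tilde G\Phi)=(\dbar\tilde G)\Phi+\tilde GA\Phi=0. \]
By (P2) the entries of $\Phi$ lie in $\mcP$, and hence so do those of $\tilde G\Phi$. By (P3), $\tilde G\Phi$ is definable for $0\le\arg w\le\pi/2$, and $\Phi$ is definable for $-\pi/2\le\arg w\le0$.

\emph{Step 4: the factors.} With $t=\psi^{-1}(z)$, define
\[ G_+(z)=P(t)\,(\tilde G\Phi)(t^{1/m}),\qquad G_-(z)=\Phi(t^{1/m}) \]
on the upper and lower sides of $\Gamma'$ respectively. Since $|\arg t^{1/m}|<\pi/2$, these maps are definable. They are invertible, continuous up to $\Gamma'$ and holomorphic off $\Gamma'$, and $G_+=GG_-$ on $\Gamma'$. Extend $G_+$ to the rest of $B$ as $GG_-$, and extend $G_-$ to the rest of $B$ as $G^{-1}G_+$. The extensions are holomorphic by Morera's theorem. Since $\Gamma\subset B$, they give the required factorization along $\Gamma$.
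\end{proof}

Each structure in Theorem~\ref{thm:B} is generated by a quasianalytic class of functions, whose definition we recall below. We use the following known description of its germs. See \cite{DS}, \cite[Section~5]{RSW} and \cite{RSSp}, and for a treatment of all three cases together, \cite{RS} and \cite{RSSt}.

\begin{proposition}\label{prop:germs}
Let $S$ be $\bbR_{\mcG}$, $\bbR_{\mcG^*}$ or $\bbR_{\mcC(M)}$. Then $S$ is o-minimal and polynomially bounded, and contains $\bbR_{\an}$. For every bounded definable real germ $f$ at $0^+$, there is an integer $m\ge1$ such that $f(t^m)$ agrees, for small $t>0$, with a one-variable function of the generating class.
\end{proposition}

The classes are stable under $t\mapsto t^m$, so $m$ may be replaced by any multiple. Their members have asymptotic expansions to all orders. The exponents are integers for $\mcG$ and $\mcC(M)$. For $\mcG^*$ they are real numbers with no finite accumulation point, and $\bbR_{\mcG^*}$ defines all real powers \cite{RSSp}. So the first hypothesis of Proposition~\ref{prop:criterion} holds in each case, and we only need to construct $\mcP$.

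\subsection{Denjoy--Carleman classes}

Let $M_j=j!\,m_j$, where the sequence $(m_j)$ is log-convex and $\sum M_j/M_{j+1}=\infty$. We normalize it so that $1=m_0\le m_1\le\cdots$. A smooth real germ $f$ on $\bbR^n$ belongs to $\mcC(M)$ if there are $A>0$ and $l\in\bbN$ such that
\[ |\partial^\alpha f|\le A^{|\alpha|+1}\,|\alpha|!\,m_{|\alpha|+l} \]
for all $\alpha$, on a fixed neighborhood. The shift $l$ makes the class closed under differentiation. All such germs are definable in $\bbR_{\mcC(M)}$ \cite{RSW}.

\begin{proposition}\label{prop:DC}
The structure $\bbR_{\mcC(M)}$ is factorizing.
\end{proposition}

\begin{proof}
Let $\mcP$ consist of the germs of continuous functions $f$ on a full disk about $0$ such that $\dbar f$ is a function and, for some $A$ and $l$,
\begin{equation}\label{eq:flat}
|\dbar f(z)|\le A^{j+1}m_{j+l}\,|\Im z|^j\qquad\text{for all }j\ge0.
\end{equation}
This is a subring of $\mcA$, and (P2) is immediate.

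For (P1), by Proposition~\ref{prop:germs} it suffices to extend a function $f$ satisfying $|f^{(k)}|\le A^{k+1}k!\,\mu_k$ on an interval about $0$, where $\mu_k=m_{k+l}$. This is a version of Dyn'kin's theorem \cite{Dyn}, and we include the proof. Put $r_k=\mu_k/(4A\mu_{k+1})$, a nonincreasing sequence. Let $\chi\colon\bbR\to[0,1]$ be smooth, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Put $\chi_k(y)=\chi(y/r_k)$ and
\[ F(x+iy)=\sum_{k\ge0}f^{(k)}(x)\frac{(iy)^k}{k!}\chi_k(y). \]
Let $a_j=\mu_{j+1}(4A|y|)^j$, so that $a_{j+1}=a_j|y|/r_{j+1}$. If $|y|\le r_k$, then $a_k\le a_j$ for all $j\le k$, and in particular $a_k\le\mu_1$. Hence the $k$-th term of $F$ and its first derivatives are $O((k+1)4^{-k})$. So $F$ is a $C^1$ extension of $f$, and
\[ 2\dbar F=\sum_{k\ge0}\frac{(iy)^k}{k!}\Bigl(f^{(k+1)}(x)(\chi_k-\chi_{k+1})+if^{(k)}(x)\chi_k'\Bigr). \]
The $k$-th term here is $O((k+1)4^{-k}a_k)$, and it vanishes unless $r_{k+1}/2\le|y|\le r_k$. In that range the sequence $2^ja_j$ is nondecreasing for $j\ge k$, so $a_k\le2^ja_j$ for every $j\ge0$. Summing over $k$ gives
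\[ |\dbar F|\le c\,\mu_{j+1}(8A|y|)^j, \]
with $c$ independent of $j$. Thus $F\in\mcP$.

For (P3), suppose that $f\in\mcP$ is holomorphic on the upper half-disk. The other sign is symmetric. Let $u$ be the restriction of $\dbar f$ to a small disk. Then $f-\Lambda u$ is holomorphic near $0$, and $u$ is supported in the lower half-plane. If $\Im z>0>\Im\zeta$, then $|z-\zeta|\ge|\Im\zeta|$. So \eqref{eq:flat} gives, for $\Im z>0$,
\[ |(\Lambda u)^{(j)}(z)|\le\frac{j!}{\pi}\int\frac{|u(\zeta)|}{|\Im\zeta|^{j+1}}\,dA(\zeta)\le c\,j!\,A^{j+2}m_{j+l+1}. \]
On a smaller upper half-disk, $f$ is therefore smooth up to the real axis and satisfies bounds of the same form. By the chain rule, the real and imaginary parts of $(x,s)\mapsto f(x+is^2)$ belong to $\mcC(M)$ on a full neighborhood of $0\in\bbR^2$. Substituting $s=\sqrt y$ shows that $f(x+iy)$ is definable near $0$ for $y\ge0$.
\end{proof}

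\subsection{Multisummable series}

We treat $\bbR_{\mcG}$ and $\bbR_{\mcG^*}$ together. A \emph{type} $\tau=(K,R,\phi,\lambda,\Delta)$ consists of a nonempty finite set $K\subset(0,\infty)$, numbers $R>0$, $\phi\in(\pi/2,\pi)$ and $\lambda\in(0,1)$, and a set of exponents $\Delta$. For $\bbR_{\mcG}$ we require $\Delta=\bbN$. For $\bbR_{\mcG^*}$, the set $\Delta\subset[0,\infty)$ must contain $\bbN$, be closed under addition, and meet each bounded set in a finite set. For $p\in\bbN$, consider the following subset of the Riemann surface of the logarithm:
\[ \Omega_p=\bigl\{|z|<R:\text{ for each }k\in K,\ k|\arg z|<\phi\text{ or }(p+1)|z|^k<R^k\bigr\}. \]
These sets decrease with $p$, and $\Omega_p$ contains $\{|z|<\rho_p\}$, where $\rho_p=R(p+1)^{-1/\min K}$. For a series $F=\sum_{\alpha\in\Delta}a_\alpha z^\alpha$, put $\|F\|_\rho=\sum|a_\alpha|\rho^\alpha$.

A function is \emph{summable of type $\tau$ with bound $c$} if it equals $\sum_pf_p$, where $f_p$ is holomorphic on $\Omega_p$, is given by such a series $F_p$ for $|z|<\rho_p$, and satisfies
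\[ \sup_{\Omega_p}|f_p|+\|F_p\|_{\rho_p}\le c\lambda^p. \]
This property is preserved if we \emph{weaken} $\tau$, by enlarging $K$, $\lambda$ or $\Delta$, or by decreasing $R$ or $\phi$. Up to such changes of parameters, the real summable functions are the one-variable members of $\mcG$ and $\mcG^*$. See \cite[Section~2]{DS} and \cite[Section~1]{RSSp}; the latter writes $1/k$ for our $k$.

Both structures also define the \emph{mixed series} of those papers (see also \cite[Section~4]{PS}). We need the following case.
\begin{enumerate}
\item[$(*)$] If $h_0,h_1,\dots$ are summable of a common type, with bounds $O(\delta^{-n})$ for some $\delta>0$, then $\sum_nh_n(t)s^n$ is definable for small $t>0$ and small real $s$.
\end{enumerate}
The statement for complex-valued $h_n$ follows from the real one, since the sets $\Omega_p$ are stable under conjugation.

\begin{proposition}\label{prop:multisummable}
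The structures $\bbR_{\mcG}$ and $\bbR_{\mcG^*}$ are factorizing.
\end{proposition}

\begin{proof}
Let $\mcP$ consist of the germs $f=\sum_pf_p$ such that, for some type with $K\subset[4,\infty)$:
\begin{enumerate}
\item[(a)] $f_p$ is continuous on $D'_R$ and holomorphic on $\Omega_p\cap D'_R$;
\item[(b)] on $D'_{\rho_p}$, the function $f_p$ is given by a series $F_p$ with exponents in $\Delta$;
\item[(c)] $\|f_p\|_\infty+\|\dbar f_p\|_\infty+\|F_p\|_{\rho_p}=O(\lambda^p)$.
\end{enumerate}
By uniform convergence, $\mcP\subset\mcA$ and $\dbar f=\sum\dbar f_p$. Any two elements $f,g$ of $\mcP$ have a common type after weakening. Their product is
\[ fg=\sum_n\ \sum_{\max(p,q)=n}f_pg_q, \]
and the inner sums satisfy (a)--(c). So $\mcP$ is a ring.

\emph{Proof of} (P1). Substituting $t^m$ for $t$ in a summable function replaces $K$ by $mK$. By Proposition~\ref{prop:germs}, it therefore suffices to extend a summable function $\sum f_p$ with $K\subset[4,\infty)$. Fix $\phi'\in(\pi/2,\phi)$. Choose smooth functions $a,b\colon\bbR\to[0,1]$, with $a=1$ on $[-\phi',\phi']$ and supported in $(-\phi,\phi)$, and with $b=1$ on $[0,1/2]$ and supported in $(-1,1)$. On $D'_R$ put
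\[ \chi_p(z)=\prod_{k\in K}\Bigl(1-\bigl(1-a(k\arg z)\bigr)\bigl(1-b((p+1)|z|^k/R^k)\bigr)\Bigr). \]
The support of $\chi_p$ in $D'_R$ lies in $\Omega_p$. We have $\chi_p=1$ on the smaller set $\Omega_p$ formed with $R/2$ and $\phi'$. The gradient of the $k$-th factor is $O(1/|z|)$, and it vanishes unless $(p+1)|z|^k\ge R^k/2$. Hence $\|\dbar\chi_p\|_\infty=O(p+1)$. So the functions $\chi_pf_p$, extended by zero, satisfy (a)--(c) for a weaker type. Their sum is the required extension.

\emph{Proof of} (P2). Suppose that $\dbar u=\sum_jb_j\,\dbar f^j$, and write $f^j=\sum_pf^j_p$ with a common type. On $D'_R$ put $v_p=\sum_jb_j\,\dbar f^j_p$, and extend it by zero. Then $v_p$ and $\Lambda v_p$ are $O(\lambda^p)$ in the supremum norm. The function $\Lambda v_p$ is holomorphic on $\Omega_p\cap D'_R$, and also on the \emph{full} disk $|z|<\rho_p$, where $v_p$ vanishes almost everywhere. By Cauchy's estimates, its Taylor series has norm $O(\lambda^p)$ at radius $\rho_p/2$. The difference $u-\sum_p\Lambda v_p$ is holomorphic on $|z|<R$, and we add it to the term with $p=0$. After halving $R$, conditions (a)--(c) hold.

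\emph{Proof of} (P3). By symmetry, suppose that $f=\sum f_p$ is holomorphic on the upper half of $D'_R$. Let $v_p$ equal $\dbar f_p$ on this half-disk and $0$ elsewhere. Then $\sum v_p=0$, so replacing $f_p$ by $f_p-\Lambda v_p$ does not change $f$. As in the proof of (P2), this replacement preserves (a)--(c) after halving $R$. We may therefore assume that \emph{each} $f_p$ is holomorphic on the upper half-disk. Using the series $F_p$, we regard $f_p$ as a holomorphic function on
\[ \Omega_p^+=\Omega_p\cup\{|z|<R,\ 0<\arg z<\pi\}, \]
where it is $O(\lambda^p)$.

Choose $\delta>0$ with $\phi':=\phi-\delta\max K>\pi/2$. Let $\tau'$ be the type obtained by replacing $R,\phi$ by $Re^{-\delta},\phi'$, and let $\Omega'_p$ be its domains. Fix $\theta\in[0,\pi/2]$. We claim that
\[ z:=te^{i(\theta+s)}\in\Omega_p^+\qquad\text{for }t\in\Omega'_p,\ s\in\bbC,\ |s|<\delta. \]
We have $|z|\le e^\delta|t|<R$. If $|t|<\rho_pe^{-\delta}$, then $|z|<\rho_p$ and the claim holds. Otherwise $|\arg t|<\phi'/\min K$, so $|\arg z-\theta|<\phi/\min K<\pi/4$. If $\arg z>0$, then $z$ lies in the upper half-disk. If $\arg z\le0$, then $|\arg z|\le|\arg t|+\delta$, because $\theta\ge0$. Each condition defining $\Omega'_p$ at $t$ then implies the corresponding condition defining $\Omega_p$ at $z$. This proves the claim.

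Expand $f_p(te^{i(\theta+s)})=\sum_nh_{n,p}(t)s^n$. By Cauchy's estimates, $h_{n,p}=O(\delta^{-n}\lambda^p)$ on $\Omega'_p$. If $F_p=\sum a_\alpha z^\alpha$, then the series of $h_{n,p}$ is
\[ \sum_\alpha a_\alpha e^{i\alpha\theta}\frac{(i\alpha)^n}{n!}\,t^\alpha. \]
Since $\alpha^n/n!\le\delta^{-n}e^{\delta\alpha}$, its norm at radius $\rho_pe^{-\delta}$ is at most $\delta^{-n}\|F_p\|_{\rho_p}$. Thus $h_n=\sum_ph_{n,p}$ is summable of type $\tau'$ with bound $O(\delta^{-n})$. By $(*)$, $f$ is definable on a small sector about the direction $\theta$. Finitely many of these sectors cover the directions in $[0,\pi/2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Propositions~\ref{prop:DC} and~\ref{prop:multisummable}, only the last sentence remains. Suppose that $S$ is branching, and let $f$ be a definable germ at $0^+$ with asymptotic expansion $\hat f\in\bbR[[x]]$. We show that $\hat f$ converges.

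The germ $f(w^4)$ extends to a definable holomorphic function $F$ on a slit disk. Applying Proposition~\ref{prop:quoted}(1) to the remainders, divided by powers of $w$, shows that $F$ has the expansion $\hat f(w^4)$ on the whole slit disk. Hence $F(iw)-F(w)$ is flat along the positive real axis. Branching structures are polynomially bounded \cite[Proposition~3.11]{Dem}, so this difference is zero. Thus $f$ extends to a bounded single-valued holomorphic function on a punctured disk, and $\hat f$ converges.

The function $E$ is definable in $\bbR_{\mcG}$ and $\bbR_{\mcG^*}$, and it has the divergent expansion $\hat E=\sum_{n\geq0}(-1)^nn!\,x^{n+1}$. A class $\mcC(M)$ other than the analytic class also contains a germ with divergent Taylor series \cite[Section~1]{Thi}. So these structures are not branching.
\end{proof}

\section{Failure of vanishing}\label{sec:failure}

We now prove Theorem~\ref{thm:C}. Let $X$ be a noncompact Riemann surface with $H^1(X,\mcO)=0$. For $p\in X$, the sequence $0\to\mcO\to\mcO(p)\to\bbC_p\to0$ gives a meromorphic function with a pole at $p$. By Lemma~\ref{lem:embedding} and Proposition~\ref{prop:necessity}, $S$ is splitting. It therefore suffices to show that the structures in Theorem~\ref{thm:C} are not splitting. In both cases the arc will be a segment of the positive real axis.

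\subsection{Structures that define the exponential}

\begin{proposition}
If $S$ is splitting, then $S$ is polynomially bounded.
\end{proposition}

\begin{proof}
Otherwise $S$ defines the real exponential, by Miller's theorem \cite{Mil}. Since $S$ contains $\bbR_{\an}$, the function $e^\zeta$ is then definable on the strip $|\Im\zeta|<1$. Apply the splitting property to $e^{1/z}$, and use the equation $f_+=e^{1/z}+f_-$ to continue both $f_+$ and $f_-$ across the image of the strip. Returning to the coordinate $\zeta=1/z$, we obtain $a>0$ and holomorphic functions $u_\pm$ on
\[ Q_\pm=\{\Re\zeta>a,\ \pm\Im\zeta>-1\} \]
with $u_-(x)-u_+(x)=e^x$ for real $x>a$.

We claim that every definable holomorphic function $u$ on $Q_+$ grows at most polynomially along the real axis. The same then holds on $Q_-$ by symmetry, which gives a contradiction. We may assume that $u$ is not identically zero and, after increasing $a$, that it has no zeros. By Proposition~\ref{prop:quoted}(2), the harmonic function $\Im\log u$ is bounded. The gradient estimate for harmonic functions gives
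\[ |u'(\zeta)/u(\zeta)|\le c/\operatorname{dist}(\zeta,\partial Q_+). \]
Integrate along the diagonal from $2a(1+i)$ to $x+ix$, and then vertically down to $x$. Each segment contributes $O(\log x)$. So $\log|u(x)|=O(\log x)$, as claimed.
\end{proof}

\subsection{A polynomially bounded counterexample}

In $\bbR_{\an,E}$, the complex function $E$ is definable on a cusp around the positive real axis. We will see that on a sector of positive angle, by contrast, the only definable holomorphic germs are convergent Puiseux series.

Let $T_kE=(E-J_kE)/x^k$, where $J_kE$ is the truncation of $\hat E$ in degree $k$. Call a germ \emph{simple} if it has the form
\[ \Psi\bigl(t,\,T_kE(P_1(t)),\dots,T_kE(P_l(t))\bigr), \]
where $\Psi$ is real analytic at $0$, and each $P_j$ is a real polynomial vanishing at $0$ whose lowest nonzero coefficient is positive. The function $E$ is the Borel sum of the formal solution of $x^2y'=x-y$, so the results of \cite[Sections~2.2 and~3]{RSSc} apply to it. They show that $\bbR_{\an,E}$ is generated by a quasianalytic class, in the sense of \cite{RSW}, whose one-variable germs are simple. As in Proposition~\ref{prop:germs}, it follows from \cite[Section~5]{RSW} that for every bounded definable real germ $f$ at $0^+$, some $f(t^m)$ is simple. The same then holds for every multiple of $m$.

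We use three standard facts about multisummability; see \cite{Bal} and \cite{MR}.
\begin{enumerate}
\item The series $T_k\hat E$ is $1$-summable in every direction except $\pi$. If $P_j$ has order $q$ at $0$, then $T_k\hat E(P_j(t))$ is $q$-summable in every direction $\theta$ with $q\theta\not\equiv\pi\pmod{2\pi}$.
\item Substituting series without constant term that are multisummable in a given direction into a convergent series gives a series multisummable in that direction.
\item A series that is multisummable in every direction converges.
\end{enumerate}
By (1) and (2), the Taylor series of a simple germ is multisummable in every direction outside $\pi\bbQ$.

\begin{lemma}\label{lem:puiseux}
In $\bbR_{\an,E}$, a holomorphic function $f$ on an open sector with vertex $0$ is given near $0$ by a convergent Puiseux series.
\end{lemma}

\begin{proof}
Choose directions $\theta_1,\theta_2$ in the sector with $\theta_1-\theta_2\notin\pi\bbQ$. After multiplying by a power of $z$, we may assume that $f$ is bounded along both rays. Choose $m$ such that, with $F(w)=f(w^m)$, the real and imaginary parts of $F(te^{i\theta_j/m})$ are simple for $j=1,2$.

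Let $\hat F\in\bbC[[w]]$ be the expansion of $F$ along the first ray, and let $F_L$ be its truncation in degree $L$. Then $(F-F_L)/w^L$ tends to $0$ along the first ray. By Proposition~\ref{prop:quoted}(1), it also tends to $0$ along the second. So $\hat F$ is the expansion of $F$ along both rays.

It follows, for each $j$, that $\hat F$ is multisummable in all directions outside $\theta_j/m+\pi\bbQ$. These two exceptional sets are disjoint, so $\hat F$ converges. The difference between $F$ and the sum of $\hat F$ is definable and flat along a ray. It vanishes there by polynomial boundedness, and hence it vanishes identically.
\end{proof}

\begin{proposition}
The structure $\bbR_{\an,E}$ is not splitting.
\end{proposition}

\begin{proof}
We have $E(1/\zeta)=e^\zeta\int_\zeta^\infty e^{-u}\,du/u$. For $\zeta=\xi+i\eta$ this gives
\[ E(1/\zeta)=e^{i\eta}E(1/\xi)-i\int_0^\eta\frac{e^{i(\eta-s)}}{\xi+is}\,ds. \]
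The last integral is an analytic function of $(1/\xi,\eta)$ on a neighborhood of $[0,1/2]\times[-1,1]$. So the holomorphic function $E(z)$ is definable on
\[ N=\{z:\Re(1/z)>2,\ |\Im(1/z)|<1\}, \]
which is a neighborhood of the arc $(0,1/2)$.

Suppose that $f_+=E+f_-$ is a splitting. By Lemma~\ref{lem:puiseux}, $f_+$ and $f_-$ are convergent Puiseux series on their open quadrants. By continuity the same is true on the positive real axis. Then $E=f_+-f_-$ is a convergent Puiseux series, which contradicts the divergence of $\hat E$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:C}.

\end{document}
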